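# The range of link reciprocity in directed networks with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how reciprocal a directed network can be once its in- and out-degrees are fixed. For every realizable degree sequence, two linear programs give the largest and the smallest possible number of mutual pairs to within $87h$, where $h\le\sqrt{2L}$ is the $h$-index of the degrees and $L$ is the number of links. Networks with exactly the prescribed degrees and reaching this accuracy can be built in polynomial time. Both ends of the range of the reciprocity are thus obtained with error $O(L^{-1/2})$, whereas the existing methods for the maximum can err by a constant at any size. The exponent $1/2$ is optimal unless P = NP. As a consequence, the coefficient of Garlaschelli and Loffredo can be normalized, with controlled error, by what the degrees actually allow.

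---

The degrees of the vertices constrain most other properties of a network, and much of network analysis consists in separating what they impose from what they leave free [1]. For directed networks, one of the simplest of these properties is the *reciprocity*. Consider a network with $N$ vertices and $L\ge1$ links, without self-loops or repeated links. If $M$ pairs of vertices are linked in both directions, the fraction of reciprocated links is $r=2M/L$. To make different networks comparable, Garlaschelli and Loffredo [2] replaced $r$ with

$$\rho=\frac{r-\bar a}{1-\bar a},\qquad \bar a=\frac{L}{N(N-1)},\tag{1}$$

whose minimum is $-\bar a/(1-\bar a)$ when $\bar a\le1/2$. They found that $\rho$ sorts real networks by type.

Equation (1) and its minimum rest on three reference values of $r$: a baseline $\bar a$, a maximum $1$ and a minimum $0$. The degrees can change all three. Take a hub linked in both directions to an even number $n\ge4$ of vertices, which also form a directed cycle. Here $\rho\to2/3$ as $n$ grows, above the value $0.52$ reported for the Web in ref. [2]. Yet the links of the hub are forced, so no network with these degrees has fewer mutual pairs.

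The baseline has been studied extensively. Its dependence on the degrees was calculated in ref. [3], general null models were substituted for $\bar a$ in ref. [4], and degree-adjusted inference is available in the $p_1$ model [5,6]. Much less is known about the extremes. The closest work is that of Jiang, Zhang and Towsley [7], who argued that $r$ should be judged against the maximum allowed by the degrees and proved that computing this maximum is NP-hard. They also gave the bound

$$2M\le\sum_i\min(k_i^{out},k_i^{in})\tag{2}$$

and a greedy rewiring algorithm. Both perform well on their data, but three difficulties remain.

Firstly, the bound (2) can be far from the truth. In an example of ref. [7], a source points to $n$ vertices, all of which point to a sink. The bound gives $r\le1/2$, while the degrees force $r=0$. The sufficient condition given there for attaining (2) excludes large hubs.

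Secondly, the rewiring can stop far from the maximum. It acts on paths of three unreciprocated links, except those whose first vertex has an unreciprocated link to the last. Consider the network

$$2\leftrightarrow2',\quad 3\leftrightarrow3',\quad 1'\to1,\quad 1\to2',\quad 2\to3',\quad 3\to1',\quad 3\to2'.$$

Its only path of three unreciprocated links is $3\to1'\to1\to2'$, which is of the excepted kind, so the algorithm halts at $r=4/9$. Replacing the links that leave the primed vertices with $1'\to3$, $2'\to1$, $3'\to2$ preserves the degrees and gives $r=6/9$. The same holds when each vertex is replaced by $s$ copies and each link by $s^2$ links.

Finally, the minimum, which is the relevant extreme for antireciprocal networks such as food webs, is not treated in ref. [7]. We know of no earlier accuracy guarantee for either extreme that holds for all degree sequences.

Here we give such a guarantee for both. Call a *realization* any network with the given degrees, assume that one exists, and let $M_{min}$ and $M_{max}$ be the extreme values of $M$ over all realizations. Let $h$ be the smallest integer such that at most $h$ vertices have total degree $k_i^T=k_i^{out}+k_i^{in}$ greater than $h$. This is the *$h$-index* of the network [8]. By minimality, at least $h$ vertices have $k_i^T\ge h$, so $1\le h\le\sqrt{2L}$.

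Let $\Omega$ be the set of matrices of link probabilities that reproduce the degrees on average:

$$0\le p_{ij}\le1,\qquad p_{ii}=0,\qquad \sum_jp_{ij}=k_i^{out},\qquad \sum_jp_{ji}=k_i^{in}.\tag{3}$$

Two events of probabilities $x$ and $y$ occur together with a probability between the Fréchet bounds $\phi_-(x,y)=\max(0,x+y-1)$ and $\phi_+(x,y)=\min(x,y)$. We therefore define

$$U_+=\max_{p\in\Omega}\sum_{i<j}\phi_+(p_{ij},p_{ji}),\qquad U_-=\min_{p\in\Omega}\sum_{i<j}\phi_-(p_{ij},p_{ji}).\tag{4}$$

Since $\phi_+$ is concave, $\phi_-$ is convex and both are piecewise linear, these are linear programs.

Our main result is the following. *For every realizable degree sequence, one can construct, in deterministic time polynomial in $N$, two realizations $G_+$ and $G_-$ such that*

$$U_+-87h\ \le\ M(G_+)\ \le\ M_{max}\ \le\ U_+,\tag{5}$$

$$U_-\ \le\ M_{min}\ \le\ M(G_-)\ \le\ U_-+87h.\tag{6}$$

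*Moreover, unless* P = NP*, there is no $\epsilon>0$ for which $M_{max}$ or $M_{min}$ can be computed in polynomial time with error $O(L^{1/2-\epsilon})$.*

The corresponding extremes $r_{min}$ and $r_{max}$ of the reciprocity are thus known to within

$$\eta=\frac{174h}{L}\le\frac{247}{\sqrt L}.\tag{7}$$

No assumption is made on the density or on the largest degree. If the fraction of vertices with $k^T>k$ is $O(k^{1-\gamma})$ and no vertex is isolated, then $h=O(N^{1/\gamma})$ and $\eta=O(N^{1/\gamma-1})$. The new upper bound is never worse than (2), because $\sum_j\min(p_{ij},p_{ji})\le\min(k_i^{out},k_i^{in})$. Table I summarizes the comparison.

| Estimate of $r_{max}$ | Worst-case error at large $L$ |
|---|---|
| Unconstrained value $1$, as in eq. (1) | $1$ |
| Degree bound (2) [7] | at least $1/2$ |
| Greedy rewiring [7] | at least $2/9$ |
| Eq. (5) | at most $247\,L^{-1/2}$ |
| Any polynomial-time method, if P ≠ NP | not $O(L^{-1/2-\epsilon})$ |

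*Table I. Accuracy with which the maximum reciprocity is determined. The last two rows also hold for the minimum, with eq. (6) in place of eq. (5).*

We now prove eqs. (5) and (6). The adjacency matrix of any realization belongs to $\Omega$, and $\phi_\pm(x,y)=xy$ for binary arguments. Hence $U_-\le M_{min}\le M_{max}\le U_+$, and it remains to turn an optimal $p$ into a realization. We use two standard facts about flows, both constructive in polynomial time [9]. The first is *integrality*: for any $p\in\Omega$ there is a realization that agrees with $p$ on all entries equal to $0$ or $1$. The second is the *cut condition*. Suppose that nonnegative row sums $A_i$ and column sums $B_j$ have the same total $T$, and that only certain entries are allowed to be nonzero. A matrix with these sums and with entries in $[0,1]$ exists if and only if

$$A(S)+B(S')-T\le e(S,S')\tag{8}$$

for all sets $S$ of rows and $S'$ of columns. Here $A(S)=\sum_{i\in S}A_i$, $B(S')=\sum_{j\in S'}B_j$, and $e(S,S')$ counts the allowed entries in $S\times S'$.

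Fix one of the two signs, write $\phi$ for $\phi_\pm$, and regard each pair of vertices as a point $(p_{ij},p_{ji})$ of the unit square. Cut the square along the diagonal $x=y$ for the plus sign, or along $x+y=1$ for the minus sign. The four corners, five edges and two triangles so obtained are the *cells*. A point that is not a corner is *fractional*. Every point is a unique convex combination of the corners of the smallest cell containing it. The weights in this combination are affine on each closed cell, and the weight of the corner $(1,1)$ is $\phi$. Any two non-parallel edge vectors form a basis of $\mathbb Z^2$.

Suppose that a list of such points satisfies some linear equations, and that our objective is the sum of $\phi$ over some of them. To *optimize* the list, we confine each point to its current smallest closed cell and take an optimal extreme point of the resulting linear program. The objective does not get worse. Being extreme, the new list is *rigid*: no nonzero displacement of the points along their new smallest cells preserves all the equations.

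Optimizing all pairs subject to the $2N$ degree equations leaves at most $2N$ fractional pairs, so integrality gives an error of at most $2N$. This kind of argument is familiar from ref. [10], but here it says nothing about sparse networks. To do better, we will replace the interactions among low-degree vertices with a constant number of equations, round, and then restore those interactions. The construction has five steps.

The first step sets aside a *reserve* of links, which will absorb the errors made later, in the spirit of the absorbing method [11]. Start from an optimal $p$ in eq. (4) and from the zero matrix $z$. Scan the ordered pairs of vertices of total degree at most $h$. Raise each $z_{ij}$ as far as possible subject to three limits: $z_{ij}\le p_{ij}$, all row and column sums of $z$ are at most $1$, and the total of $z$ is at most $6h$. Call the reserve *full* if the total reaches $6h$, and *short* otherwise.

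Define the *core* $K$ to consist of the vertices with $k^T>h$ and, in the short case only, of those whose row or column sum in $z$ equals $1$. In the short case there are at most $6h-1$ such rows and at most $6h-1$ such columns. Thus

$$|K|\le h\ \ \text{(full)},\qquad |K|\le13h-2\ \ \text{(short)}.\tag{9}$$

The other vertices form the *periphery* $P$. Erase the entries of $z$ that have an index in $K$. Let $u_i,v_i\in[0,1]$ be the row and column sums of what remains, and let $t\le6h$ be its total. In the full case $t=6h$. In the short case $z_{ij}=p_{ij}$ throughout $P$, since neither of the other two limits was reached there.

Now subtract $z$ from $p$. This lowers $\sum\phi_+$ by at most $t$ and does not raise $\sum\phi_-$. In the short case, no probability is left inside $P$.

The second step *cuts* the periphery apart. Optimize the pairs inside $P$, keeping the row and column sums of that block fixed. The pairs inside a set $S\subseteq P$ occur in only $2|S|$ equations, so by rigidity at most $2|S|$ of them are fractional. By Hall's theorem [9], we can then assign each fractional pair inside $P$ to one of its endpoints, its *owner*, so that no vertex owns more than two pairs. The pairs inside $P$ that lie at corners are set aside unchanged.

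Write each fractional pair inside $P$ as $(x,y)$, where $x$ is the probability of the link leaving the owner. Replace it with two copies of this point, which from now on move independently. The *owner half* contributes $x$ to the out-degree and $y$ to the in-degree of the owner. The *guest half* contributes $y$ to the out-degree and $x$ to the in-degree of the other endpoint. There are no halves in the short case.

The third step *rounds* almost everything. Consider the list consisting of all pairs with an endpoint in $K$, all halves, and the reserve points $(u_i,v_i)$ for $i\in P$. Together with the pairs set aside, these points add up to the prescribed out- and in-degree at every vertex. We impose these $2N$ degree equations, the two equations $\sum u_i=\sum v_i=t$, and at most three more, which depend on the case.

In the full case we require that, for each of the corners $\tau=(1,0),(0,1),(1,1)$, the owner halves and the guest halves carry the same total weight on $\tau$. This holds initially.

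In the short case, note that $u_i+v_i\le t$ for every $i$, because $z$ has zero diagonal. Starting from single vertices, merge two groups whenever the sum of $u_i+v_i$ over their union is at most $t$. At most three groups remain, since four would have a total greater than $2t$. We fix the sum over each group, which ensures that the inequalities $u_i+v_i\le t$ survive.

As objective we take the sum of $\phi$ over the pairs meeting $K$, the owner halves and the pairs set aside. Optimize the list. The objective is then at least $U_+-t$ for the plus sign, and at most $U_-$ for the minus sign. We claim that the number $D$ of fractional points in the list now satisfies

$$D\le6|K|+15.\tag{10}$$

To see this, fix $i\in P$ and consider the points attached to it, namely its pairs with $K$, its halves and its reserve point. Order their coordinates as contributions to $(k_i^{out},k_i^{in})$; exchanging the coordinates maps cells to cells. Each point equals a corner of its smallest cell plus a combination of the edge vectors of that cell leaving that corner, with all coefficients strictly between $0$ and $1$. Let $d_i$ be the total number of these vectors, counted with repetition, and let $s_i\le2$ be their rank.

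The sum of all these combinations is an integer vector, because the degrees are integers. If $d_i=s_i>0$, the vectors would be part of a basis of $\mathbb Z^2$, and the coefficients would have to be integers. Hence $d_i>s_i$ whenever $d_i>0$. Together with $s_i\le2$, this gives $d_i-s_i\ge d_i/3$ in all cases.

Let $d_K$ be the total dimension of the smallest cells of the pairs inside $K$. Every other point is attached to exactly one vertex of $P$. The displacements that preserve the degree equations of $P$ therefore form a space of dimension $d_K+\sum_i(d_i-s_i)$. At most $2|K|+5$ other equations are imposed, so by rigidity this dimension is at most $2|K|+5$. It follows that $D\le d_K+\sum_id_i\le3(2|K|+5)$, which is eq. (10).

The fourth step *rejoins* the halves. Let $G_0$ initially consist of the links of the pairs set aside and of those pairs meeting $K$ that lie at corners. Suppose that an unused owner half and an unused guest half lie at the same corner $\tau\neq(0,0)$, and are attached to distinct vertices that are not yet adjacent in either direction. Then use them to join these vertices in $G_0$ by the link or links that $\tau$ prescribes. Repeat for as long as possible.

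Let $W_\tau$ be the total weight on $\tau$ of the unused owner halves, including the fractional ones. By the equations of the third step, the unused guest halves carry the same weight. Let $w_\tau$ be the weight on $\tau$ of all fractional halves. Then

$$W_\tau\le2h+w_\tau.\tag{11}$$

Indeed, if no unused guest half lies exactly at $\tau$, then $W_\tau\le w_\tau$. Otherwise, take one, attached to a vertex $i$. Every unused owner half lying exactly at $\tau$ must be attached to $i$ or to a neighbour of $i$. Since $k_i^T\le h$ and the guest half accounts for at least one link of $i$, there are at most $h$ such vertices. Each has at most two owner halves, which proves eq. (11).

The fifth step *fills in* what is missing. For $i\in P$, let $A_i$ and $B_i$ be the out- and in-degree carried by its reserve point and its unused halves. Both sequences have total

$$T=t+\ell,\qquad \ell=W_{(1,0)}+W_{(0,1)}+2W_{(1,1)}.\tag{12}$$

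Allow an entry $(i,j)$ when $i$ and $j$ are distinct vertices of $P$ that are not adjacent in $G_0$. We verify the cut condition (8), whose left side is always at most $\min\{A(S),B(S')\}$.

In the short case, all off-diagonal entries inside $P$ are allowed, $T=t$, and $A_i,B_i\le1$. The left side is at most $\min(|S|,|S'|)$, and this is at most $e(S,S')=|S||S'|-|S\cap S'|$ unless $S=S'=\{i\}$. In that remaining case the left side equals $u_i+v_i-t\le0$.

In the full case, let $\nu_i$ be the number of neighbours of $i$ inside $P$ in $G_0$, so that $A_i+B_i+\nu_i\le h$. If $|S'|\ge h+1$, each $i\in S$ has at least $h-\nu_i\ge A_i$ allowed partners in $S'$, and hence $e(S,S')\ge A(S)$. The case $|S|\ge h+1$ is symmetric. Suppose finally that $|S|,|S'|\le h$. A reserve point and two owner halves contribute at most $3$ to any $A_i$ or $B_i$. All unused guest halves together contribute at most $\ell$ to $A(S)+B(S')$. Thus $A(S)+B(S')\le6h+\ell=T$, and eq. (8) holds again.

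A matrix with the sums $A_i$ and $B_i$ therefore exists on the allowed entries. Adding to it $G_0$ and the fractional pairs meeting $K$ gives an element of $\Omega$. By integrality we obtain a realization $G$ that contains $G_0$, and whose other links all lie in pairs that are empty in $G_0$. If there are $E$ such links, then

$$M(G_0)\le M(G)\le M(G_0)+E/2.\tag{13}$$

We can now add up the losses. Let $D'$ be the number of fractional pairs meeting $K$, so that $D'+\sum_\tau w_\tau\le D$. The objective of the third step equals $M(G_0)$, plus $W_{(1,1)}$, plus the sum of $\phi$ over these $D'$ pairs. Also $E\le t+\ell+2D'$, which by eqs. (11) and (12) is at most $t+8h+2D$. Equation (13) then gives, for the plus and the minus sign respectively,

$$M(G)\ge U_+-t-2h-D,\qquad M(G)\le U_-+t/2+4h+D.\tag{14}$$

In the full case, eqs. (9) and (10) bound both losses by $16h+15\le31h$. In the short case there are no halves, so the terms $2h$ and $4h$ are absent, and both losses are at most $t+D\le84h+3\le87h$. The construction uses three linear programs of polynomial size, together with greedy scans, a matching and two flows. This completes the proof of eqs. (5) and (6).

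We next show that the order of the error cannot be substantially reduced. The tool is an operation that we call *stacking*. Take $q$ copies of a realizable degree sequence on $n_0$ vertices. To each vertex of the $s$-th copy, add $(q-s)n_0$ to the out-degree and $(s-1)n_0$ to the in-degree. If $S$ is the union of the first $s$ copies, then

$$\sum_{i\in S}(k_i^{out}-k_i^{in})=s(q-s)n_0^2=|S|\,(N-|S|).\tag{15}$$

Hence every realization contains all links leaving $S$ and none entering it. The realizations of the stack are therefore the independent choices of one realization in each copy, with all links pointing from earlier copies to later ones. In particular, stacking multiplies both $M_{min}$ and $M_{max}$ by $q$.

For example, a stack of $q$ directed triangles has $M_{max}=0$ and $h=3q-1$. Setting $p_{ij}=1/2$ inside each triangle gives $U_+\ge3q/2>h/2$. The gap in eq. (5) is thus of the right order in $h$, with no complexity assumption.

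For arbitrary algorithms we start from a theorem of Dürr, Guíñez and Matamala [12]: given row and column sums for two binary $m\times n$ matrices $X$ and $Y$, it is NP-hard to decide whether the matrices can be chosen with no common nonzero entry. We may assume that each matrix exists separately, since this can be tested by a flow.

Following the embedding of refs. [7,12], introduce one vertex for each row and one for each column. A row vertex has out-degree $m-1$ plus its sum in $X$, and in-degree $m-1$ plus its sum in $Y$. A column vertex has in-degree equal to its sum in $X$, and out-degree equal to its sum in $Y$. In any realization, the number of links among rows minus the number among columns equals the total out-degree of the rows minus the total in-degree of the columns, which is $m(m-1)$. So the rows are completely linked and the columns are not linked to each other. The remaining links encode an arbitrary admissible pair $X,Y$, and

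$$M=\binom m2+\sum_{i,j}X_{ij}Y_{ij}.\tag{16}$$

The answer is positive exactly when $M_{min}=\binom m2$. If we use the sums of the complementary matrix $1-X$ in place of those of $X$, the answer is positive exactly when $M_{max}=\binom m2+\sum_{i,j}Y_{ij}$. In either version, a negative instance misses its target by at least $1$.

Now stack $q$ copies, with $n_0=m+n$. The gap becomes at least $q$, while $\sqrt L\le qn_0$. For $0<\epsilon\le1/2$, an error $cL^{1/2-\epsilon}$ is smaller than $q/2$ as soon as $q>(2cn_0)^{1/(2\epsilon)}$, which is polynomial in $n_0$. An algorithm with this error for either extreme would therefore decide an NP-hard problem. This proves the last part of the main result. Since $h\le\sqrt{2L}$, an error $O(h^{1-\epsilon})$ is excluded as well.

Knowing the two extremes essentially determines the whole range. Any two realizations are connected by a sequence of degree-preserving moves, each replacing two or three links [13]. A move changes $M$ by at most $3$, so every integer between $M_{min}$ and $M_{max}$ is within $1$ of an attained value.

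The result also delimits the models of ref. [2], in which pairs are drawn independently and each link has a prescribed probability conditional on its reverse. Among those with the given expected degrees, the expected value of $M$ covers exactly the interval $[U_-,U_+]$. Indeed, the Fréchet bounds are attained pair by pair, and mixing the two extreme distributions in each pair gives all intermediate values. By eqs. (5) and (6), imposing the degrees exactly rather than on average moves each end of the range of the reciprocity by at most $\eta$.

We can finally return to eq. (1). Let $r_0$ be the mean of $r$ over all realizations. Combining the baseline correction of refs. [3,4] with the comparison advocated in ref. [7] leads to

$$\rho_k=\frac{r-r_0}{r_{max}-r_0},\qquad \rho_{k,min}=\frac{r_{min}-r_0}{r_{max}-r_0}.\tag{17}$$

These quantities are defined unless the degrees fix $r$ completely. The coefficient $\rho_k$ has mean zero over the realizations, and equals $1$ exactly on the most reciprocal ones. In our opening example the realizations correspond to permutations of $n$ elements without fixed points, which have $O(1)$ cycles of length two on average. Hence $r_{min}=2/3$, $r_0=2/3+O(1/n)$ and $r_{max}=1$, so that $\rho_k=\rho_{k,min}\to0$ while $\rho\to2/3$.

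Every ingredient of eq. (17) can now be evaluated with a guarantee. The subgraphs of a bipartite graph with prescribed degrees can be counted to relative accuracy $\delta$ in randomized time polynomial in the size and in $1/\delta$ [14]. Counting all realizations, and those containing each given mutual pair, yields $r_0$ to any inverse-polynomial accuracy. The extremes are supplied by eq. (4). In particular, using $2U_+/L$ in place of $r_{max}$ changes $\rho_k$ by a relative amount of at most $\eta/(r_{max}-r_0)$. This tends to zero as $L$ grows whenever $r_{max}-r_0$ stays bounded away from zero.

In summary, the range of reciprocity allowed by an arbitrary degree sequence can be computed to order $L^{-1/2}$, and this exponent is the best possible in polynomial time unless P = NP. We have not optimized the constant $87$, so the a priori bound is informative only for large networks. On any particular network, however, the computed differences between $M(G_\pm)$ and $U_\pm$ certify the error directly. We have analysed no data, and it remains to be seen how much of the ordering found in ref. [2] persists under eq. (17). Our result also leaves open whether $M_{max}$ can be approximated with small relative error when it is itself of order $h$ or less.

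---

[1] M. E. J. Newman, SIAM Rev. **45**, 167 (2003).

[2] D. Garlaschelli and M. I. Loffredo, Phys. Rev. Lett. **93**, 268701 (2004); arXiv:cond-mat/0404521.

[3] G. Zamora-López, V. Zlatić, C. Zhou, H. Štefančić and J. Kurths, Phys. Rev. E **77**, 016106 (2008).

[4] T. Squartini, F. Picciolo, F. Ruzzenenti and D. Garlaschelli, Sci. Rep. **3**, 2729 (2013).

[5] P. W. Holland and S. Leinhardt, J. Am. Stat. Assoc. **76**, 33 (1981).

[6] Q. Feng, J. Jin, Y. Tian and T. Yan, arXiv:2601.01325 (2026).

[7] B. Jiang, Z.-L. Zhang and D. Towsley, in *Proceedings of the 21st ACM SIGKDD Conference* (2015); arXiv:1412.4299.

[8] D. Eppstein and E. S. Spiro, J. Graph Algorithms Appl. **16**, 543 (2012).

[9] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency* (Springer, Berlin, 2003).

[10] J. K. Lenstra, D. B. Shmoys and É. Tardos, Math. Program. **46**, 259 (1990). See also L. C. Lau, R. Ravi and M. Singh, *Iterative Methods in Combinatorial Optimization* (Cambridge University Press, 2011). The count leading to eq. (10) is of Shapley–Folkman type.

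[11] V. Rödl, A. Ruciński and E. Szemerédi, Combin. Probab. Comput. **15**, 229 (2006).

[12] C. Dürr, F. Guíñez and M. Matamala, SIAM J. Discrete Math. **26**, 330 (2012); arXiv:0904.3169.

[13] P. L. Erdős, I. Miklós and Z. Toroczkai, Electron. J. Combin. **17**, R66 (2010); arXiv:0905.4913.

[14] M. Jerrum, A. Sinclair and E. Vigoda, J. ACM **51**, 671 (2004).
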